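# The asymptotic number of Boolean functions satisfying the strict avalanche and propagation criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Boolean function satisfies the strict avalanche criterion if complementing any one argument changes its value for exactly half of the inputs. Only bounds have been known for the number of such functions of $n$ arguments. We prove that this number is asymptotic to $2^{2^n-n^2/2+2n-1}\pi^{-n/2}$.

More generally, we find the asymptotic number of functions satisfying the propagation criterion of degree $\ell$ and order $k$, where both parameters may grow linearly with $n$. The range includes the propagation criterion of every degree $\ell\le n/8$ and the strict avalanche criterion of every order $k\le n/8-1$. It extends past the point $\ell\approx0.110n$ at which the gaussian approximation stops being correct.

## 1 Introduction

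Several design criteria for cryptographic Boolean functions require certain derivatives of the function to be exactly balanced. Counting the functions that meet such a criterion amounts to finding the probability that many quadratic forms in independent random signs vanish together.

The basic example is the *strict avalanche criterion* (SAC) of Webster and Tavares [22]. A function $f:\mathbb F_2^n\to\mathbb F_2$ satisfies it if $x\mapsto f(x)+f(x+a)$ is balanced for every $a$ of weight 1. Write $N=2^n$ and $s_x=(-1)^{f(x)}$, with $f$ uniformly random. The number of SAC functions is
$$
S(n)=\frac{2^N}{(2\pi)^n}\int_{[-\pi,\pi]^n}\mathbb E\exp\Bigl(i\sum_{j=1}^n\theta_j\sum_{\{x,x+e_j\}}s_xs_{x+e_j}\Bigr)\,d\theta. \tag{1.1}
$$
Forré [10] and Preneel et al. [19] introduced stronger conditions. The *propagation criterion of degree $\ell$* asks for balance for every $a$ of weight $1,\dots,\ell$. It holds with *order $k$* if it remains true whenever at most $k$ arguments are fixed. We denote the number of such functions by $\mathrm{PC}(n,\ell,k)$. The case $\ell=1$ is the SAC of order $k$, and $S(n)=\mathrm{PC}(n,1,0)$.

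The problem of estimating $S(n)$ has been studied since the early 1990s; see [8, Chap. 3]. O'Connor [16] gave an upper bound by imposing two of the $n$ conditions. Lower bounds were found by Cusick, Stănică, Tavares and Youssef [6, 7, 23], and Biss [1] proved that $\log_2S(n)\sim2^n$. A further upper bound is due to Pankov [18]. For the SAC of order $k$, exact counts are known when $k=n-2$ or $k=n-3$ [13, 19], and there are estimates when $k=n-4$ [5]. To our knowledge, no asymptotic formula has been proved for $S(n)$, or for any other case treated here.

Much more is known about correlation-immune functions. They were counted by Denisov [9] for constant order, and by Canfield, Gao, Greenhill, McKay and Robinson [4] for order up to a multiple of $n/\log n$. There the constraints are linear in the signs, so the integrand is an explicit product. The integrand of (1.1) is instead the partition function of an Ising model with imaginary couplings. We meet three difficulties.

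(a) The constraints are tied together by congruences. For the SAC these make the answer $2^{n-1}$ times larger than independence would predict.

(b) Near the origin we need the integrand with small relative error, although it is exponentially small in the number $m$ of constraints.

(c) Far from the origin we need cancellation of order $N^{-m}$. Conditioning on enough signs to make the phase linear is only guaranteed to leave about $N/m$ of them free, which is too few when $m>N^{1/2}$.

We handle (b) and (c) by estimates in terms of the singular values of the quadratic form. The simplest case of the resulting theorem is
$$
S(n)=2^{2^n-n^2/2+2n-1}\,\pi^{-n/2}\exp\Bigl(\frac{n(n-2)}{2^{n+1}}+O\bigl(n^{5/2}2^{-3n/2}\bigr)\Bigr). \tag{1.2}
$$
For $1\le\ell\le n/8$ and $m=\sum_{j=1}^\ell\binom nj$, it gives
$$
\mathrm{PC}(n,\ell,0)=2^{N-1}\Bigl(\frac{16}{\pi N}\Bigr)^{m/2}\exp\Bigl(\frac{m^2}{2N}+o(1)\Bigr). \tag{1.3}
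$$

### 1.1 Summary of the paper

Section 2 concerns arbitrary quadratic forms in random signs. We expand the characteristic function when the form has small operator norm, and then give upper bounds that need no such assumption. In Section 3 we write $\mathrm{PC}(n,\ell,k)$ as an integral and prove the main result, Theorem 3.2. Three elementary lemmas are deferred to the Appendix.

## 2 The exponential of a quadratic form

In this section $N$ is any positive integer, $L=\log(2N)$, and $s$ is uniform on $\{-1,1\}^N$. For a complex symmetric matrix $A$ and a set $G$ of coordinates, put $s^G=\prod_{x\in G}s_x$ and
$$
Z_G(A)=\mathbb E\bigl(s^Ge^{s^TAs/2}\bigr),\qquad Z(A)=Z_\emptyset(A).
$$
The letters $c,C$ denote positive absolute constants that may change from line to line.

We write $|\cdot|$ for the euclidean norm, $\|A\|$ for the operator norm, and $\|A\|_p$ for the $p$-norm of the singular values. Let $\Pi_R$ be the projection onto the coordinates in $R$. None of these matrix norms is increased by multiplying by $\Pi_R$ or by taking the diagonal part. In particular, for real $B$ and $j\ge1$,
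$$
\sum_x\bigl((BB^T)_{xx}\bigr)^j\le\|B\|_{2j}^{2j}. \tag{2.1}
$$
We also use the bounded differences estimate [15], whose complex version is in [12]. If a real function $V$ of independent variables changes by at most $\alpha_j$ when the $j$th variable is changed, then
$$
\mathbb Ee^{-V}\le\exp\Bigl(-\mathbb EV+\tfrac18\sum_j\alpha_j^2\Bigr). \tag{2.2}
$$

If $J$ is real symmetric with zero diagonal, the first cumulants of $\frac12s^TJs$ are
$$
\begin{gathered}
\kappa_1=0,\qquad\kappa_2=\tfrac12\|J\|_2^2,\qquad\kappa_3=\operatorname{tr}J^3,\\
\kappa_4=3\operatorname{tr}J^4-6\sum_x\bigl((J^2)_{xx}\bigr)^2+2\sum_{x,y}J_{xy}^4.
\end{gathered} \tag{2.3}
$$
For the last formula, note that $\kappa_4$ is 24 times the total weight of the 4-cycles, less $\sum_{x,y}J_{xy}^4$, and remove the degenerate walks from $\operatorname{tr}J^4$.

### 2.1 Forms of small norm

Isaev and McKay [12] and Isaev [11] estimate the expectation of a complex exponential by eliminating one variable at a time. Their hypotheses involve worst-case differences, which here are the row sums $\sum_y|A_{xy}|$. In the setting of (1.3) these are typically of order $m/N^{1/2}$, and so need not be small. We also eliminate one variable at a time, but our variables are the variances of auxiliary gaussians. Each step uses a convex-hull property of the kind familiar from the theory of Hadamard products [20]. The constants are not optimised.

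**Lemma 2.1.** *Let $A,B$ be complex symmetric with $\|A\|<\frac1{10}$. Then $Z(A)\ne0$, and the derivative of $\log Z$ at $A$ in the direction $B$ has modulus at most $5\|B\|_1$. In particular $|\log Z(A)|\le5\|A\|_1$, for the branch with $\log Z(0)=0$.*

*Proof.* Let $\mathbb D=\{z:|z|\le5\}$. On functions holomorphic near $\mathbb D$ define the functional
$$
\mathcal L\Bigl(\sum_{j\ge0}a_jz^j\Bigr)=\sum_{j\ge0}\frac{a_j}{(2j-1)!!},\qquad(-1)!!=1. \tag{2.4}
$$
It is given by a contour integral, so it commutes with differentiation in holomorphic parameters. For $z\in\mathbb D^N$ and $D=\operatorname{diag}(z)$ we have $\|AD\|<\frac12$. Define
$$
F_0=\det(I-AD)^{-1/2}=\exp\sum_{j\ge1}\frac{\operatorname{tr}(AD)^j}{2j},
$$
and obtain $F_j$ from $F_{j-1}$ by applying $\mathcal L$ in the variable $z_j$.

Write $e^{x^TAx/2}=\sum_\alpha c_\alpha x^\alpha$. For small positive $z_1,\dots,z_N$, the value of $F_0$ is the mean of this function when the $x_j$ are independent centred gaussians with variances $z_j$. Hence $F_0=\sum_\beta c_{2\beta}\prod_j(2\beta_j-1)!!\,z_j^{\beta_j}$, and $F_N=\sum_\beta c_{2\beta}=Z(A)$.

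Let $\partial_B$ denote differentiation with respect to $A$ in the direction $B$. We claim that each $F_j$ has no zeros on $\mathbb D^{N-j}$ and satisfies
$$
|\partial_{z_t}F_j|\le\tfrac1{10}|F_j|\quad(t>j),\qquad|\partial_BF_j|\le5\|B\|_1|F_j|.
$$
For $j=0$ this follows from
$$
\partial_{z_t}\log F_0=\tfrac12\bigl((I-AD)^{-1}A\bigr)_{tt},\qquad\partial_B\log F_0=\tfrac12\operatorname{tr}\bigl((I-AD)^{-1}BD\bigr).
$$
Suppose the claim holds for $j-1$, and let $\partial$ be $\partial_B$ or $\partial_{z_t}$ with $t>j$. Apply Lemma 4.1 in the variable $z_j$, with $\varphi=F_{j-1}$ and $h=\partial F_{j-1}/F_{j-1}$. It gives $F_j\ne0$ and $|\partial F_j|\le|F_j|\sup|h|$, which is the claim for $j$. The case $j=N$ proves the lemma. ∎

**Corollary 2.2.** *Let $J$ be real symmetric with zero diagonal and $\|J\|\le\frac1{20}$. For $r\in\{4,5\}$,*
$$
\log Z(iJ)=\sum_{j=2}^{r-1}\frac{i^j\kappa_j}{j!}+O(\|J\|_r^r).
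$$

*Proof.* Let $\Phi$ be the $r$th derivative of $\log Z$ at a point of the segment from $0$ to $iJ$. It is a symmetric $r$-linear form, and Lemma 2.1 with Cauchy's estimate gives
$$
|\Phi(B_1,\dots,B_r)|\le C\|B_1\|_1\|B_2\|\cdots\|B_r\|.
$$
Write $J=\int_0^\infty J_t\,dt$, where $J_t$ is obtained by replacing each eigenvalue $\lambda$ by $\operatorname{sgn}(\lambda)\mathbf 1_{|\lambda|>t}$. Then $\|J_t\|\le1$, and $\|J_t\|_1$ is the number $\nu(t)$ of eigenvalues with $|\lambda|>t$. Therefore
$$
|\Phi(J,\dots,J)|\le C\int_{[0,\infty)^r}\nu(\max_jt_j)\,dt_1\cdots dt_r=C\|J\|_r^r.
$$
Taylor's theorem gives the result. ∎

**Lemma 2.3.** *Let $J$ be real symmetric. If $H\subseteq G$ and $\|\Pi_HJ\|\le\frac1{125}$, then $|Z_G(iJ)|\le2e^{-|H|/4}$.*

*Proof.* Put $J_1=\Pi_HJ+(I-\Pi_H)J\Pi_H$, $X=\frac12s^TJ_1s$ and $r=\lceil|H|/2\rceil$. Then $\|J_1\|\le\frac2{125}$ and $\|J_1\|_1\le\frac2{125}|H|$. The form $s^T(J-J_1)s$ does not involve the signs in $H$. For $j<r$ the polynomial $X^j$ has degree less than $|H|$, so $s^GX^j$ averages to zero over those signs. Expanding $e^{iX}$ and using Lemma 2.1, we get
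$$
|Z_G(iJ)|\le\frac{\mathbb E|X|^r}{r!}\le e^{-r}\bigl(Z(eJ_1)+Z(-eJ_1)\bigr)\le2\exp\bigl(-\tfrac12|H|+\tfrac{10e}{125}|H|\bigr).\qquad∎
$$

### 2.2 Forms of arbitrary norm

Large eigenvalues can be exchanged for linear phases at a modest cost. Put $\delta=\frac1{160}$. For real symmetric $J$, split the spectral decomposition as $J=J'+J''$, where $J'$ carries the eigenvalues with $|\lambda|\le\delta$.

**Lemma 2.4.** *There are countably many $h\in\mathbb R^N$ and coefficients $c_h$ such that $e^{ix^TJ''x/2}=\sum_hc_he^{ih^Tx}$ for all $x\in[-1,1]^N$, and*
$$
\log\sum_h|c_h|\le CL\min\{\|J\|_2^2,\|J\|_4^4\}.
$$

*Proof.* The function is a product of factors $e^{i\lambda(v^Tx)^2/2}$ with $|v|=1$ and $|\lambda|>\delta$. Expand each by Lemma 4.2, and note that $\log(1+|\lambda|N)\le CL\min\{\lambda^2,\lambda^4\}$ when $|\lambda|>\delta$. ∎

Call a random variable *lazy* if it takes the values $-1,0,1$ with probabilities $\frac18,\frac34,\frac18$. Its characteristic function $g(t)=(3+\cos t)/4$ satisfies
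$$
|\cos(t/2)|\le g(t),\qquad\tfrac12\sin^2(t/2)\le-\log g(t)\le\sin^2(t/2). \tag{2.5}
$$
The next proof uses decoupling, a standard device in local limit theorems (see, for example, [21]). We arrange it so that nothing is lost in the leading constant.

**Theorem 2.5.** *For every real symmetric $J$ with zero diagonal,*
$$
|Z(iJ)|\le\exp\bigl(-\tfrac14\|J\|_2^2+CL\|J\|_4^4\bigr).
$$

*Proof.* Let $K$ be $J'$ with its diagonal replaced by zeros. That diagonal is the negative of the diagonal of $J''$, so
$$
\|K\|\le2\delta,\qquad\|K\|_4\le2\|J\|_4,\qquad\|K\|_2^2\ge\|J\|_2^2-2\|J''\|_2^2\ge\|J\|_2^2-C\|J\|_4^4.
$$
By Lemma 2.4, it suffices to show for all real $h$ that
$$
\bigl|\mathbb Ee^{is^TKs/2+ih^Ts}\bigr|^2\le\exp\bigl(-\tfrac12\|K\|_2^2+C\|K\|_4^4\bigr). \tag{2.6}
$$

Let $s'$ be an independent copy of $s$. Put $y=(s-s')/2$ and $y'=(s+s')/2$, and let $R$ be the support of $y$. Given $y$, the vector $y'$ is zero on $R$ and has independent uniform signs elsewhere. So the left side of (2.6) equals
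$$
\mathbb Ee^{2iy'^TKy+2ih^Ty}\le\mathbb E\prod_{x\notin R}|\cos(2(Ky)_x)|\le\mathbb E\prod_{x\notin R}g(4(Ky)_x)=\mathbb Ee^{4iz^TKy},
$$
where $z$ is zero on $R$ and has independent lazy entries elsewhere. Let $R'$ be the support of $z$. Independently of the others, each coordinate lies in $R$ with probability $\frac12$, in $R'$ with probability $\frac18$, and otherwise in neither.

Given $R$ and $R'$, the last expectation is $Z(i\tilde K)$, where $\tilde K=4(\Pi_{R'}K\Pi_R+\Pi_RK\Pi_{R'})$. Since $R$ and $R'$ are disjoint, $\|\tilde K\|\le\frac1{20}$ and $\operatorname{tr}\tilde K^3=0$. Corollary 2.2 gives
$$
Z(i\tilde K)=\exp\bigl(-V+O(\|K\|_4^4)\bigr),\qquad V=8\|\Pi_{R'}K\Pi_R\|_2^2.
$$
We have $\mathbb EV=\frac12\|K\|_2^2$, and reassigning the coordinate $x$ changes $V$ by at most $8(K^2)_{xx}$. Now (2.6) follows from (2.1) and (2.2). ∎

### 2.3 Compressions of a form

Theorem 2.5 gives nothing when $\|J\|_4^4$ dominates. In that case we pass to a smaller bilinear form. For a real matrix $B$, let $y,z$ have independent lazy entries and define
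$$
\Psi(B)=\mathbb Ee^{iz^TBy}=\mathbb E\prod_xg((By)_x).
$$
Thus $\Psi(B)=\Psi(B^T)>0$.

**Lemma 2.6.** *Let $B,E,\Delta$ be real square matrices of the same order, at most $N$, where $\Delta$ is diagonal with entries in $[-\pi,\pi]$. Then*

(a) $\log\Psi(B)\le-c\|B\|_2^2+CL\|B\|_4^4$;

(b) $\log\Psi(\Delta+E)\le-c\|\Delta\|_2^2+CL\|E\|_2^2$.

*Proof.* Regard $z^TBy$ as the quadratic form with matrix $\left(\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\right)$, whose eigenvalues are the singular values of $B$ and their negatives. Conditioning on the supports $R,R'$ of $y,z$ and applying Theorem 2.5 gives
$$
\Psi(B)\le e^{CL\|B\|_4^4}\,\mathbb E\exp\bigl(-\tfrac12\|\Pi_{R'}B\Pi_R\|_2^2\bigr).
$$
Part (a) follows from (2.1) and (2.2).

For (b), first observe that for all real $h,h'$,
$$
\bigl|\mathbb Ee^{i(z^TBy+h^Tz+h'^Ty)}\bigr|\le\mathbb E\prod_xg((By+h)_x)=\mathbb E\Bigl(e^{ih^Tz}\prod_xg((B^Tz)_x)\Bigr)\le\Psi(B).
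$$
Let $E'$ be the part of $E$ with singular values at most $\delta$. By this observation and Lemma 2.4,
$$
\Psi(\Delta+E)\le e^{CL\|E\|_2^2}\,\Psi(\Delta+E').
$$
From (2.5) and $\sin^2(\alpha+\beta)\ge\frac12\sin^2\alpha-\beta^2$ we obtain
$$
\Psi(\Delta+E')\le\mathbb E\exp\Bigl(-\frac{|\Delta y|^2}{4\pi^2}+\frac{|E'y|^2}8\Bigr).
$$
Given $R$, the term $|\Delta y|^2$ is constant. The conditional mean of $e^{|E'y|^2/8}$ is $Z(\frac14\Pi_RE'^TE'\Pi_R)$, which is at most $e^{C\|E\|_2^2}$ by Lemma 2.1. Finally,
$$
\mathbb Ee^{-|\Delta y|^2/(4\pi^2)}=\prod_x\bigl(\tfrac34+\tfrac14e^{-\Delta_{xx}^2/(4\pi^2)}\bigr)\le e^{-c\|\Delta\|_2^2}.\qquad∎
$$

**Theorem 2.7.** *Let $J$ be real symmetric. Let $U,V$ be $N'\times N$ matrices over $\{-1,0,1\}$ whose $2N'$ rows have pairwise disjoint supports, each of size $r$. Put $B=4UJV^T$. Then, for every $G$ and every $\vartheta\in[-\pi,\pi]$,*

(a) $r^2\log|Z_G(iJ)|\le-c\|B\|_2^2+CL\|B\|_4^4$;

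(b) $r^2\log|Z_G(iJ)|\le-c\vartheta^2N'+CL\|B-\vartheta I\|_2^2$.

*Proof.* Let $Y$ be the union of the supports of the rows of $U$. Put $B_0=4\Pi_YJ(I-\Pi_Y)$, so that $B=UB_0V^T$. The random variable defining $Z_G(iJ)$ is $e^{is^TB_0s/4}$ times two factors of modulus 1. One depends only on the signs in $Y$, and the other only on the remaining signs. Apply the Cauchy–Schwarz inequality to the average over the signs in $Y$, and then use (2.5) twice. With $s'$ an independent copy of $s$, this gives
$$
|Z_G(iJ)|^2\le\mathbb E\prod_x\bigl|\cos\tfrac14(B_0(s-s'))_x\bigr|\le\mathbb Ee^{iz^TB_0(s-s')/2}=\mathbb E\prod_x\cos^2\tfrac12(B_0^Tz)_x\le\Psi(B_0).
$$

Put $\psi=-\log g$. Since $\sin^2(\alpha_1+\dots+\alpha_r)\le r\sum_j\sin^2\alpha_j$, it follows from (2.5) that every real vector $t$ satisfies
$$
\sum_x\psi(t_x)\ge\frac1{2r}\sum_j\psi((Ut)_j)=\mathbb E_{R'}\sum_j\psi((\Pi_{R'}Ut)_j).
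$$
Here $R'$ contains each of the $N'$ indices independently with probability $1/(2r)$. Taking $t=B_0y$ and applying Hölder's inequality to the average over $y$, we get
$$
\log\Psi(B_0)\le\mathbb E_{R'}\log\Psi(\Pi_{R'}UB_0).
$$
Now transpose, and repeat the argument with $V$ and an independent copy $R$ of $R'$. The result is
$$
2\log|Z_G(iJ)|\le\mathbb E\log\Psi(\Pi_{R'}B\Pi_R). \tag{2.7}
$$

For any real $F$ we have $\mathbb E\|\Pi_RF\|_2^2=\|F\|_2^2/(2r)$ and
$$
\mathbb E\|\Pi_RF\|_4^4\le\mathbb E\|\Pi_RFF^T\|_2^2=\|F\|_4^4/(2r).
$$
So (a) follows from (2.7) and Lemma 2.6(a). For (b), use Lemma 2.6(b) with $\Delta=\vartheta\Pi_{R\cap R'}$ and $E=\Pi_{R'}(B-\vartheta I)\Pi_R$. ∎

## 3 Boolean functions with balanced derivatives

From now on $N=2^n$, $\ell\ge1$, $k\ge0$ and $w=\ell+k\le n/8$. We identify vectors of $\mathbb F_2^n$ with subsets of $\{1,\dots,n\}$.

### 3.1 The count as an integral

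Let
$$
\mathcal I=\{(a,u):a\cap u=\emptyset,\ 1\le|a|\le\ell,\ |u|\le k\},
$$
and define
$$
m=|\mathcal I|,\qquad q=\sum_{(a,u)\in\mathcal I}|u|,\qquad d=\sum_{j=0}^k\binom nj.
$$
For $(a,u)\in\mathcal I$ put
$$
Q_{a,u}=\sum_{\{x,x+a\}}(-1)^{|x\cap u|}s_xs_{x+a}=\tfrac12s^TP_{a,u}s.
$$
Here $P_{a,u}$ is the tensor product with the factor $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ at each position in $a$, the factor $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ at each position in $u$, and the identity elsewhere. We use this notation for any disjoint $a,u$.

The numbers $Q_{a,v}$ with $v\subseteq u$ form the Walsh transform of the sums of $s_xs_{x+a}$ over the subcubes obtained by fixing the arguments in $u$. Hence $f$ is counted by $\mathrm{PC}(n,\ell,k)$ exactly when $Q=0$.

Let $G_u=\{x:x\cap u=\emptyset\}$. The quantity $W_{a,u}=2^{-|u|}\sum_{v\subseteq u}Q_{a,v}$ is the sum of $s_xs_{x+a}$ over the pairs inside $G_u$. The number of these terms is divisible by 4 and their product is $s^{G_u}$. So $4\mid W_{a,u}$ if and only if $s^{G_u}=1$.

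Let $\mathcal G$ be the span of $\{G_u:|u|\le k\}$ under symmetric difference. This is the Reed–Muller code of order $k$, so it has $2^d$ members, and each nonempty member has size at least $2^{n-k}$ [14, Chap. 13]. The sum $2^{-d}\sum_{G\in\mathcal G}s^G$ is the indicator of the event that every $W_{a,u}$ is divisible by 4.

If that event occurs and $Q\ne0$, choose $(a,u)$ with $Q_{a,u}\ne0$ and $u$ minimal. Then $Q_{a,u}=2^{|u|}W_{a,u}$ is a nonzero multiple of $2^{|u|+2}$. Therefore $e^{i\theta^TQ}$ integrates to zero over the box
$$
\mathcal B=\bigl\{\theta\in\mathbb R^{\mathcal I}:|\theta_{a,u}|\le\pi2^{-|u|-2}\text{ for all }(a,u)\bigr\},
$$
whose volume is $|\mathcal B|=(\pi/2)^m2^{-q}$. Writing $J=J(\theta)=\sum_{\mathcal I}\theta_{a,u}P_{a,u}$, we conclude that
$$
\frac{\mathrm{PC}(n,\ell,k)}{2^N}=\frac1{2^d|\mathcal B|}\sum_{G\in\mathcal G}\int_{\mathcal B}Z_G(iJ)\,d\theta. \tag{3.1}
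$$
The matrix $J$ is real symmetric with zero diagonal.

**Lemma 3.1.** *Let $B=\sum\beta_{a,u}P_{a,u}$ be a real linear combination over disjoint pairs with $|a|+|u|\le j$, where the matrices have order $N'$. Then $\|B\|_2^2=N'|\beta|^2$ and $\|B\|_4^4\le9^j\|B\|_2^4/N'$.*

*Proof.* A product of matrices $P_{a,u}$ has trace $\pm N'$ if its indices sum to zero as binary vectors, and trace zero otherwise. Also $P_{a,u}^2=I$, which gives the first claim.

Let $F=\sum|\beta_{a,u}|\prod_{i\in a}y_i\prod_{i\in u}z_i$, where the $y_i,z_i$ are independent uniform signs. Comparing terms gives $\operatorname{tr}B^4\le N'\mathbb EF^4$. Bonami's inequality [2] states that $\mathbb EF^4\le9^j(\mathbb EF^2)^2$ for a real polynomial of degree at most $j$ in such signs. This gives the second claim. ∎

### 3.2 The asymptotic formula

Let $m_a$ be the number of $u$ with $(a,u)\in\mathcal I$, and define
$$
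\gamma=\frac1{2N}\Bigl(\sum_{(a,u),(b,v)\in\mathcal I}(-1)^{|a\cap v|+|b\cap u|}-2\sum_am_a^2\Bigr).
$$
Let $\tau$ be the number of ordered triples of elements of $\mathcal I$ with sum zero in $\mathbb F_2^{2n}$.

**Theorem 3.2.** *Suppose that $\ell\ge1$, $k\ge0$, $\ell+k\le n/8$ and $m\le2^{6n/11}$. Then, uniformly as $n\to\infty$,*
$$
\mathrm{PC}(n,\ell,k)=2^{N+q-d}\Bigl(\frac{16}{\pi N}\Bigr)^{m/2}e^{\gamma}\,\bigl(1+O(\varepsilon)\bigr),
$$
*where $\varepsilon=\tau/N+m^{5/2}N^{-3/2}=O(2^{-n/500})$.*

Let $H_2$ be the binary entropy function. Since $H_2(\frac18)<0.544<\frac6{11}$, the condition on $m$ is automatic for large $n$ when $k=0$ or $\ell=1$. Since $\frac1{11}+H_2(\frac1{11})<0.531$, it also holds whenever $\ell+k\le n/11$.

For $k=0$ we have $q=0$, $d=1$ and $\gamma=m(m-2)/(2N)$, which gives (1.3). Within our range, the gaussian formula obtained by omitting $e^\gamma$ is therefore correct for $k=0$ exactly when $m=o(N^{1/2})$. The transition is at $\ell/n=0.110\ldots$, the smaller solution of $H_2=\frac12$.

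For $\ell=1$ we have $\tau=0$ and
$$
\gamma=\frac1{2N}\Bigl(n(n-1)\binom{n-2}k^2-\frac{m^2}n\Bigr).
$$
Taking also $k=0$ gives (1.2). For $n=4$ and $n=5$ that formula predicts about $4263$ and $2.743\times10^7$, against the known values $4128$ and $27522560$.

*Proof of Theorem 3.2.* We assume throughout that $n$ is large. The bound on $\varepsilon$ follows from Lemma 4.3. Put $M=N^{0.55}$ and note that $9^w\le N^{0.4}$. Define the convex sets
$$
\Omega_1=\{\theta:\|J\|_2^2\le M\},\qquad\Omega_0=\{\theta\in\Omega_1:\|J\|\le N^{-1/6}\}.
$$
On $\Omega_1$ we have $|\theta|\le N^{-0.225}$, so $\Omega_1\subseteq\mathcal B$.

Two lemmas reduce (3.1) to the term $G=\emptyset$ and the region $\Omega_1$. In the first, the choice of a maximal index follows the treatment of linear constraints in [4].

**Lemma 3.3.** *For $\theta\in\mathcal B\setminus\Omega_1$ and every $G$, we have $|Z_G(iJ)|\le e^{-cM/n}$.*

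*Proof.* Order $\mathcal I$ by inclusion in both components. Put
$$
t_{a,u}=\sum_{(b,v)\ge(a,u)}\theta_{b,v}^2,\qquad\eta_j=\frac{2^{j-1}M}{nN}.
$$
Call $(a,u)$ *heavy* if $t_{a,u}\ge\eta_{|a|+|u|}$. Since $\sum_it_{\{i\},\emptyset}\ge|\theta|^2>M/N$, there is a heavy pair. Let $(a,u)$ be a maximal one, and write $j=|a|+|u|$ and $t=t_{a,u}$. It has at most $2n$ immediate successors in $\mathcal I$ and none is heavy, so
$$
t\ge\eta_j,\qquad t-\theta_{a,u}^2\le4n\eta_j. \tag{3.2}
$$

Let $U$ be the tensor product with the row vector $(1,0)$ at each position in $a$, the row vector $(1,-1)$ at each position in $u$, and the identity elsewhere. Define $V$ in the same way using $(0,1)$ and $(1,1)$. These matrices satisfy the hypotheses of Theorem 2.7 with $r=2^{|u|}$ and $N'=2^{-j}N$. Note that $N'\eta_j=M/(2n)$.

Under $P\mapsto UPV^T$, the factors $I,\sigma_1,\sigma_3$ become $0,1,0$ at a position in $a$, and $0,0,2$ at a position in $u$. Hence
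$$
B=4UJV^T=4r\sum_{(b,v)\ge(a,u)}\theta_{b,v}P_{b\setminus a,\,v\setminus u},
$$
where the tensor products are over the positions outside $a\cup u$. In particular $\|B\|_2^2=16r^2N't$.

Suppose first that $t\le n^3\eta_j$. Since $r^2\le4^j$, Lemma 3.1 gives
$$
\frac{\|B\|_4^4}{\|B\|_2^2}\le16\cdot9^{w-j}r^2t\le\frac{8n^29^wM}N=o(1/n).
$$
Theorem 2.7(a) then yields $\log|Z_G(iJ)|\le-cN't\le-cM/n$.

Otherwise (3.2) gives $\theta_{a,u}^2\ge\frac12n^3\eta_j$. Take $\vartheta=4r\theta_{a,u}$, which lies in $[-\pi,\pi]$ because $\theta\in\mathcal B$. By (3.2), $\|B-\vartheta I\|_2^2\le64r^2nN'\eta_j$. Theorem 2.7(b) yields
$$
\log|Z_G(iJ)|\le(-cn^3+Cn^2)N'\eta_j\le-cM/n.\qquad∎
$$

**Lemma 3.4.** *For $\theta\in\Omega_1$ and nonempty $G\in\mathcal G$, we have $|Z_G(iJ)|\le2e^{-M/4}$.*

*Proof.* We know that $|G|\ge N^{7/8}$ and $\sum_x(J^2)_{xx}\le M$. So the set $G'$ of $x\in G$ with $(J^2)_{xx}\le1/n$ has size at least $\frac12N^{7/8}$. Choose a uniformly random $H\subseteq G'$ of size $\lceil M\rceil$.

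By Lemma 3.1, $\|J\|_4^4\le N^{1/2}$. The expected sum of squares of the off-diagonal entries of $\Pi_HJ^2\Pi_H$ is therefore at most
$$
(|H|/|G'|)^2\|J\|_4^4=O(N^{-0.15}).
$$
Thus some choice of $H$ has $\|\Pi_HJ\|^2=\|\Pi_HJ^2\Pi_H\|=o(1)$, and Lemma 2.3 applies. ∎

Now let $\xi$ be a standard gaussian vector in $\mathbb R^{\mathcal I}$, and take $\theta=(2/N)^{1/2}\xi$. All remaining expectations are over $\xi$. Since $\|J\|_2^2=2|\xi|^2$,
$$
\int_{\Omega_1}Z(iJ)\,d\theta=\Bigl(\frac{4\pi}N\Bigr)^{m/2}\mathbb E\Bigl(\mathbf 1_{\Omega_1}Z(iJ)e^{\|J\|_2^2/4}\Bigr). \tag{3.3}
$$
We use three standard facts about a real function $F$ of $\xi$; see [3, Chaps. 3 and 5] and [17, Chap. 11].

(G1) If $F$ is a polynomial, then $\operatorname{Var}F\le\mathbb E|\nabla F|^2$.

(G2) If $F$ is $\beta$-Lipschitz, then $\mathbb P(F-\mathbb EF>\beta t)\le e^{-t^2/2}$ for $t\ge0$.

(G3) If $F$ is a polynomial of degree $j$, then $\mathbb EF^4\le9^j(\mathbb EF^2)^2$.

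Expanding gaussian moments over pairings gives
$$
\mathbb E\operatorname{tr}J^{2j}\le(2j-1)!!\,N(2m/N)^j. \tag{3.4}
$$
Hence $\mathbb E\operatorname{tr}\cosh(tJ)\le Ne^{t^2m/N}$, and Markov's inequality gives
$$
\mathbb P(\|J\|>\lambda)\le2Ne^{-\lambda^2N/(4m)}\le2N\exp\bigl(-\tfrac14\lambda^2N^{5/11}\bigr). \tag{3.5}
$$
Also $\mathbb P(\theta\notin\Omega_1)\le e^{-M/8}\mathbb Ee^{|\xi|^2/4}=2^{m/2}e^{-M/8}$. Since $\frac5{11}-\frac13>0.12$, it follows that
$$
\mathbb P(\theta\notin\Omega_0)\le\exp(-N^{0.12}). \tag{3.6}
$$

**Lemma 3.5.** *The region $\Omega_1\setminus\Omega_0$ contributes $O(e^\gamma N^{-2})$ to the expectation in (3.3).*

*Proof.* By Lemma 3.1, $\|J\|_4\le\beta|\xi|$ with $\beta^4=4N^{-0.6}$. Being a norm of $\xi$, the function $\|J\|_4$ is therefore $\beta$-Lipschitz. Its mean $\mu$ satisfies $\mu^4\le12m^2/N\le12N^{1/11}$, by (3.4).

Let $Y=\max\{0,\|J\|_4-\mu\}/\beta$. Then $\mathbb Ee^{Y^2/4}\le2$ by (G2). On $\Omega_1$ we have $Y^2\le|\xi|^2\le M$, so
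$$
\|J\|_4^4\le8\mu^4+8\beta^4Y^4\le96N^{1/11}+32N^{-0.05}Y^2.
$$
By Theorem 2.5, the Cauchy–Schwarz inequality and (3.6), the contribution has modulus at most
$$
\mathbb E\bigl(\mathbf 1_{\Omega_1\setminus\Omega_0}e^{Cn\|J\|_4^4}\bigr)\le\exp\bigl(CnN^{1/11}-\tfrac12N^{0.12}\bigr).
$$
This suffices because $|\gamma|\le\frac32N^{1/11}$. ∎

**Lemma 3.6.** *As functions of $\xi$, the cumulants in (2.3) satisfy $|\nabla\kappa_4|^2\le C\operatorname{tr}J^6$ and*
$$
\mathbb E\kappa_3=0,\qquad\operatorname{Var}\kappa_3=O(\tau/N),\qquad\mathbb E\kappa_4=24\gamma,\qquad\operatorname{Var}\kappa_4=O(m^3/N^2).
$$

*Proof.* Three elements of $\mathcal I$ with sum zero are distinct. So $\operatorname{tr}J^3$ is a sum of at most $\tau$ distinct squarefree cubic monomials in $\theta$, with coefficients $O(N)$. This proves the claims about $\kappa_3$.

We have $P_{a,u}P_{b,v}=(-1)^{|a\cap v|+|b\cap u|}P_{b,v}P_{a,u}$. Summing over the three pairings of four factors,
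$$
\mathbb E\operatorname{tr}J^4=\frac4N\Bigl(2m^2+\sum_{(a,u),(b,v)}(-1)^{|a\cap v|+|b\cap u|}\Bigr).
$$
For fixed $x$, the entries $J_{x,x+a}$ are independent centred gaussians with variances $2m_a/N$. Therefore
$$
\mathbb E\sum_x\bigl((J^2)_{xx}\bigr)^2=\frac4N\Bigl(m^2+2\sum_am_a^2\Bigr),\qquad\mathbb E\sum_{x,y}J_{xy}^4=\frac{12}N\sum_am_a^2.
$$
Substituting in (2.3) gives $\mathbb E\kappa_4=24\gamma$.

The derivative of $\kappa_4$ in a symmetric direction $B$ is
$$
\sum_{x,y}\bigl(12(J^3)_{xy}-24(J^2)_{xx}J_{xy}+8J_{xy}^3\bigr)B_{xy}.
$$
By (2.1) this is $O\bigl((\operatorname{tr}J^6)^{1/2}\|B\|_2\bigr)$, which proves the gradient bound. The variance bound follows from (G1) and (3.4). ∎

It remains to treat $\Omega_0$. There Corollary 2.2 gives $Z(iJ)e^{\|J\|_2^2/4}=e^{\gamma+F}$, where
$$
F=-\tfrac i6\kappa_3+\tfrac1{24}(\kappa_4-\mathbb E\kappa_4)+\rho,\qquad\rho=O(\|J\|_5^5).
$$
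By (3.4),
$$
\mathbb E\|J\|_5^{20}\le N^3\,\mathbb E\operatorname{tr}J^{20}=O(\varepsilon^4).
$$
By (3.6) and the Cauchy–Schwarz inequality, restriction to $\Omega_0$ changes the means of $\kappa_3$ and $\kappa_4-\mathbb E\kappa_4$ by $O(N^{-2})$. Both $N^{-2}$ and $m^3/N^2$ are at most $\varepsilon$. Hence Lemma 3.6 and (G3) give
$$
\mathbb E(\mathbf 1_{\Omega_0}F)=O(\varepsilon),\qquad\mathbb E(\mathbf 1_{\Omega_0}|F|^4)=O(\varepsilon^2). \tag{3.7}
$$

Next we bound an exponential moment of $\operatorname{Re}F$. On $\Omega_0$ we have $\operatorname{tr}J^6\le MN^{-2/3}\le1$, so $\kappa_4$ is an $O(1)$-Lipschitz function of $\xi$ on this convex set. Composing with the nearest-point projection extends it to an $O(1)$-Lipschitz function $\tilde\kappa$ on the whole space, with $\tilde\kappa=O(N)$. By (3.6), $\mathbb E\tilde\kappa=\mathbb E\kappa_4+o(1)$, so (G2) gives $\mathbb Ee^{|\tilde\kappa-\mathbb E\kappa_4|}=O(1)$.

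On $\Omega_0$ we also have $|\rho|\le CMN^{-1/6}\|J\|^2\le N^{0.4}\|J\|^2$, and (3.5) gives $\mathbb E\exp(4N^{0.4}\|J\|^2)=O(1)$. By the Cauchy–Schwarz inequality,
$$
\mathbb E\bigl(\mathbf 1_{\Omega_0}e^{2|\operatorname{Re}F|}\bigr)=O(1). \tag{3.8}
$$

Since $|e^F-1-F|\le|F|^2e^{|\operatorname{Re}F|}$, estimates (3.6)–(3.8) imply $\mathbb E(\mathbf 1_{\Omega_0}e^F)=1+O(\varepsilon)$. Together with (3.3) and Lemma 3.5, this shows that the part of (3.1) with $G=\emptyset$ and $\theta\in\Omega_1$ equals
$$
2^{q-d}\Bigl(\frac2\pi\Bigr)^m\Bigl(\frac{4\pi}N\Bigr)^{m/2}e^\gamma\bigl(1+O(\varepsilon)\bigr).
$$
This is at least $e^{-Cnm}$, because $d\le m$ and $|\gamma|\le m$. By Lemmas 3.3 and 3.4, the rest of (3.1) has modulus at most $e^{-cM/n}$. As $M/m\ge N^{0.004}$, it is absorbed by the error term, and the theorem follows. ∎

## 4 Appendix

The first lemma concerns the functional $\mathcal L$ of (2.4) and the disc $\mathbb D=\{z:|z|\le5\}$.

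**Lemma 4.1.** *Let $\varphi,h$ be holomorphic near $\mathbb D$, with $\varphi\ne0$ and $|\varphi'/\varphi|\le\frac1{10}$ on $\mathbb D$. Then $\mathcal L\varphi\ne0$ and $|\mathcal L(\varphi h)|\le|\mathcal L\varphi|\sup_{\mathbb D}|h|$.*

*Proof.* Scale so that $\varphi(0)=1$. Then $|\varphi-1|\le e^{1/2}-1<1$ on $\mathbb D$, so the $j$th Taylor coefficient of $\varphi$ has modulus at most $5^{-j}$. It follows that $|\mathcal L\varphi|\ge\frac34$ and $|\mathcal L(z^j\varphi)|\le\frac54$. Thus $\lambda_j=\mathcal L(z^j\varphi)/\mathcal L\varphi$ satisfies $|\lambda_j|\le\frac53$, and
$$
p(t)=\frac1{2\pi}\Bigl(1+2\operatorname{Re}\sum_{j\ge1}\lambda_j5^{-j}e^{-ijt}\Bigr)
$$
is a probability density on $[0,2\pi]$. The identity
$$
\frac{\mathcal L(\varphi h)}{\mathcal L\varphi}=\int_0^{2\pi}h(5e^{it})p(t)\,dt
$$
holds for $h=z^j$, $j\ge0$. It holds in general because the Taylor series of $h$ converges uniformly on $\mathbb D$. ∎

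**Lemma 4.2.** *For real $\lambda$ there are $c_j$ with $\sum_{j\in\mathbb Z}|c_j|\le1+|\lambda|N$ such that $e^{i\lambda t^2/2}=\sum_jc_je^{i\pi jt/\sqrt N}$ for $|t|\le\sqrt N$.*

*Proof.* The function is even, so its periodic extension is continuous and piecewise smooth. Let $c_j$ be its Fourier coefficients. Then $|c_0|\le1$, and Parseval's identity for the derivative gives $\sum j^2|c_j|^2=\lambda^2N^2/(3\pi^2)$. By the Cauchy–Schwarz inequality, $\sum_{j\ne0}|c_j|\le|\lambda|N/3$. ∎

**Lemma 4.3.** *Under the hypotheses of Theorem 3.2, $\tau=O(N^{0.998})$.*

*Proof.* Consider a triple $(a_t,u_t)$, $t=1,2,3$, with sum zero. Each position that it uses lies in exactly two of the $a_t$ or in exactly two of the $u_t$, and not both. Let $i_t$ count the positions of the first kind outside $a_t$, and let $j_t$ count those of the second kind outside $u_t$. Put $r=\sum_t(i_t+j_t)$ and $w_t=|a_t|+|u_t|$. Then $\sum_tw_t=2r$ and $w_t\le\min\{r,n/8\}$, so $r\le3n/16$.

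The number of triples with these six parameters is $T=(n)_r/\prod_ti_t!\,j_t!$, where $(n)_r$ is the falling factorial. Counting the elements of $\mathcal I$ with the same component sizes as $(a_3,u_3)$ gives
$$
m\ge\frac{(n)_{w_3}}{(i_1+i_2)!\,(j_1+j_2)!}\ge\frac{2^{-w_3}(n)_{w_3}}{i_1!\,i_2!\,j_1!\,j_2!}.
$$
Multiplying the three inequalities of this form, we get
$$
T^2\le4^rm^3\frac{(n)_r^2}{\prod_t(n)_{w_t}}.
$$

The sequence $\chi(j)=\log(n)_j+j^2/(2n)$ is concave on $\{0,\dots,n\}$ and $\chi(0)=0$. Hence $\chi(w_t)\ge(w_t/r)\chi(r)$, and so $\sum_t\chi(w_t)\ge2\chi(r)$. Since $\sum_tw_t^2\le rn/4$, this gives
$$
T^2\le m^3\exp\bigl(r\log4+r/8-r^2/n\bigr).
$$
The exponent increases with $r$ for $r\le3n/16$. Therefore
$$
T^2\le N^{18/11+3/8}e^{-3n/256}\le N^{1.995}.
$$
Summing over the at most $n^6$ choices of parameters proves the lemma. ∎
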